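\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\allowdisplaybreaks

\begin{document}

\title[Ergodic theorems in all directions at once]{Directional Ergodic Theorems and Return Times in All Directions at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A30; Secondary 37A46, 42B25.}
\keywords{Directional ergodic theorem; Return times; Nikodym maximal function}

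\begin{abstract}
The ergodic averages of a $\Z^2$-action along a strip converge outside a null set which depends on the direction of the strip. We prove that for $f\in L^2$ one null set serves all directions, once a set of lengths of logarithmic density zero is discarded in each strip. The limit is the invariant mean in all but countably many directions. Neither the exponent $2$ nor the size of the discarded set can be improved.

For product observables no lengths have to be discarded: we prove that Bourgain's return times theorem holds simultaneously for all slopes.
\end{abstract}

\maketitle

\section{Introduction}

The Wiener--Wintner theorem \cite{WW} says that the null set in Birkhoff's theorem can be chosen independently of a frequency. Bourgain's return times theorem \cite{BFKO} says that it can be chosen independently of a second system. In this paper we ask whether, for $\Z^2$-actions, it can be chosen independently of a direction.

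Directional dynamics originates in the work of Milnor \cite{Mil}. Robinson, Rosenblatt and \c{S}ahin \cite{RRS} developed its spectral theory, and showed that an ergodic $\Z^2$-action has at most countably many non-ergodic directions. Liu, Liu and Yu \cite{LLY} recently proved the pointwise theorem in a fixed direction. To state it, let $(X,\mathcal B_X,\mu,T)$ be a $\Z^2$-measure preserving system ($\Z^2$-MPS). For $\beta\in\R$ and $c_1<c_2$ put
\[
\Lambda^\beta_M(c_1,c_2)=\{(m,n)\in\Z^2:\ 0\le m<M,\ c_1\le n-\beta m\le c_2\},
\]
and for a finite set $\Lambda$ put $\E(f,\Lambda)(x)=\frac1{\#\Lambda}\sum_{p\in\Lambda}f(T^px)$, with $\E(f,\emptyset)=0$. By \cite[Theorem 3.2]{LLY}, for each irrational $\beta$ and $f\in L^1(\mu)$ the averages $\E(f,\Lambda^\beta_M(c_1,c_2))$ converge almost everywhere.

There are uncountably many directions, so this says nothing about all the strips through one typical point. That problem is governed by the Nikodym maximal function, which is unbounded on every $L^p$ with $p<\infty$ (see \cite{Bat,DP}). Our first result shows that this obstruction is confined to a negligible set of lengths. We write $\mathcal I$ for the $\sigma$-algebra of $T$-invariant sets.

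\begin{thm}\label{main1}
Let $(X,\mathcal B_X,\mu,T)$ be a $\Z^2$-MPS and $f\in L^2(\mu)$. Then $\mu$-a.e.\ $x$ has the following properties.
\begin{itemize}
\item[(1)] For every $\beta\in\R$ and all $c_1<c_2$ there is a number $f^*=f^*(x;\beta,c_1,c_2)$ with
\begin{equation}\label{logconv}
\lim_{N\to\infty}\frac1{\log N}\sum_{M\le N}\frac1M\Big|\E\big(f,\Lambda^\beta_M(c_1,c_2)\big)(x)-f^*\Big|=0.
\end{equation}
In particular, the averages converge along a set of $M$ of logarithmic density one.
\item[(2)] For all $\beta$ outside a countable set depending on $x$, and all $c_1<c_2$, one has $f^*=\E_\mu(f\mid\mathcal I)(x)$.
\end{itemize}
\end{thm}

Each restriction in this theorem is necessary. Write $\Lambda^\beta_M=\Lambda_M^\beta(-\frac12,\frac12)$.

\begin{thm}\label{main2}
\begin{itemize}
\item[(1)] Let $\omega(N)=o(\log N)$ with $\omega(N)\to\infty$. There are an ergodic $\Z^2$-MPS and a set $E$ with $\mu(E)<1/10$ such that, for a.e.\ $x$ and a residual set of $\beta$, the set $\mathcal M=\{M:\E(1_E,\Lambda_M^\beta)(x)\ge1/3\}$ satisfies $\sum_{M\in\mathcal M,\,M\le N}1/M\ge\omega(N)$ for infinitely many $N$. In particular, the averages diverge for a residual set of $\beta$.
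\item[(2)] For every $p<2$, Theorem \ref{main1}(1) fails for some $f\in L^p(\mu)$.
\item[(3)] The countable set in Theorem \ref{main1}(2) can be non-empty with positive probability, even for a mixing system.
\end{itemize}
\end{thm}

This leads to a second question: for which observables does ordinary convergence hold in all directions? It does for products, and even with a null set for the first factor which is independent of the second.

\begin{thm}\label{main3}
Let $(X,\mathcal B_X,\mu,T)$ be an ergodic $\Z$-MPS, $f\in L^p(\mu)$, $1\le p\le\infty$ and $1/p+1/q=1$. Then $\mu$-a.e.\ $x$ has the following property. For every ergodic $\Z$-MPS $(Y,\mathcal B_Y,\nu,S)$, every $g\in L^q(\nu)$ and $\nu$-a.e.\ $y$, the limit
\[
\lim_{M\to\infty}\frac1M\sum_{m=0}^{M-1}f(T^mx)\,g(S^{\lfloor\beta m\rfloor}y)
\]
exists for \textbf{every} $\beta>0$. If $f$ is orthogonal to all eigenfunctions of $T$, all these limits are zero.
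\end{thm}

The case $\beta=1$ is the return times theorem. To our knowledge neither Theorem \ref{main1} nor Theorem \ref{main3} was known, even for bounded functions.

The proof of Theorem \ref{main1} has three steps. We first prove a weak $(2,2)$ maximal inequality over all directions, with no logarithmic loss. A spectral localization of it shows that the expected number of directions in which the averages stay large is finite. These directions therefore carry a finite invariant measure, and Birkhoff's theorem applies to them. For Theorem \ref{main3} we show in addition, by a commutator argument in the affine group, that a product action has no such directions apart from those coming from eigenfunctions.

Several ideas are borrowed. Estimating the overlap of tubes by a transversal maximal function goes back to Str\"omberg \cite{Str}. Case (B) of Theorem \ref{maximal} is an analogue for averages of the single annulus theorem of Lacey and Li \cite{LL}, and case (A) is akin to Demeter's bound \cite{Dem} for singular integrals in $N$ directions. Convergence in density replaces ordinary convergence also in Hochman's ratio theorem \cite{Hoc}. The use of the affine group is inspired by Elekes \cite{Ele}. Proposition \ref{layers} adapts the covering argument of \cite{BFKO}, and Example \ref{ex1} adapts the percolation method of Bateman and Katz \cite{BK}.

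\medskip
\noindent\textbf{The paper is organized as follows.} Section \ref{pre} fixes notation. Section \ref{sec:max} proves the maximal inequality, and Section \ref{sec:birk} proves Theorem \ref{main1}. Section \ref{sec:ret} is devoted to Theorem \ref{main3}. The examples of Section \ref{sec:ex} establish Theorem \ref{main2}.

\section{Preliminaries}\label{pre}

All measure spaces are standard Borel probability spaces, and all actions are Borel. The letter $C$ denotes constants which may change from line to line.

\subsection{Flows and suspensions}
An \textbf{$\R^d$-flow} is a measure preserving action $(\Phi_z)_{z\in\R^d}$. The \textbf{suspension} of a $\Z^d$-MPS is the flow
\[
\Phi_z(x,w)=(T^{\lfloor w+z\rfloor}x,\{w+z\})\quad\text{on }X\times[0,1)^d.
\]
Its invariant functions are the $T$-invariant functions of $x$. A $\Phi$-invariant property which holds almost everywhere holds at $(x,0)$ for a.e.\ $x$.

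The spectral measure $\sP$ of a flow is given by $F\circ\Phi_z=\int e^{2\pi i\ip{\xi}{z}}\,d\sP(\xi)F$, and $\sP(\{0\})$ is the projection onto the invariant functions. For $\kappa\in L^1(\R^d)$ put $\pi(\kappa)F=\int\kappa(z)F\circ\Phi_z\,dz$. This operator has the multiplier $\check\kappa(\xi)=\int\kappa(z)e^{2\pi i\ip{\xi}{z}}dz$.

\subsection{Classical results}
For an $\R^2$-flow let
\[
\mathsf MF=\sup_{r>0}\frac1{2r}\int_{-r}^r|F|\circ\Phi_{(0,y)}\,dy.
\]
The maximal ergodic theorem gives $\mu(\mathsf MF>\lambda)\le C\norm F_1/\lambda$. If $W\geq0$ is even and non-increasing on $[0,\infty)$, then
\begin{equation}\label{radial}
\int W(y)\,|F|\circ\Phi_{(0,y)}\,dy\le\norm W_1\mathsf MF.
\end{equation}
The Wiener--Wintner theorem states that for a $\Z$-MPS, a bounded $g$ and a.e.\ $y$, the averages of $e^{2\pi i\theta n}g(S^ny)$ converge for all $\theta$. Wiener's lemma states that $\frac1{2N}\int_{-N}^N|\hat\sigma|^2\to0$ for every finite continuous measure $\sigma$ on $\R$.

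We also use two facts from \cite[Theorems 18.1 and 18.10]{Kec}. A Borel subset of a product has a measurable selection over its projection. If its fibres are countable, it is a countable union of Borel graphs.

\section{A maximal inequality over all directions}\label{sec:max}

Let $\Phi$ be an $\R^2$-flow on $(X,\mu)$. Let $\eta,\phi$ be bounded real functions supported in $[0,1]$ and $[-K,K]$ respectively, where $K\ge1$. Put
\[
A_{\beta,R}F(x)=\frac1R\iint\eta(t/R)\,\phi(y)\,F(\Phi_{(t,\beta t+y)}x)\,dy\,dt.
\]
We treat two cases together.
\begin{itemize}
\item[(A)] $\eta=1_{[0,1]}$, and $B_{\beta,N}F=\frac1{\log N}\int_1^N|A_{\beta,R}F|\,\frac{dR}R$.
\item[(B)] $\eta$ is Lipschitz on $\R$, $\int\phi=0$, and $B_{\beta,N}F=|A_{\beta,N}F|$.
\end{itemize}

\begin{thm}\label{maximal}
In both cases, for every compact interval $J$ there is $C=C(J,\eta,\phi)$ such that for all $F\in L^2(\mu)$ and $\lambda>0$,
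\[
\mu\Big(\sup_{\beta\in J}\sup_{N\ge2}B_{\beta,N}F>\lambda\Big)\le C\lambda^{-2}\norm F_2^2 .
\]
\end{thm}

\begin{proof}
We may take $F$ real. In case (A) we may also take $F\ge0$ and $\phi=1_{[-K,K]}$, and replace $B_{\beta,N}F$ by $\frac1n\sum_{k=1}^nA_{\beta,2^k}F$, $n\geq1$. By continuity in the parameters and monotone convergence, it suffices to take the supremum over a finite set of parameters. Let $E$ be the set where it exceeds $\lambda$. Choosing maximizing parameters at each point, we obtain finitely many real functions $h_{\beta,R}$ with
\[
\sum|h_{\beta,R}|=1_E,\qquad\sum h_{\beta,R}\,A_{\beta,R}F>\lambda\ \text{ on }E.
\]
In case (A), $h_{\beta,R}(x)=1/n(x)$ if $\beta=\beta(x)$ and $R\in\{2,4,\dots,2^{n(x)}\}$, and it is zero otherwise. In case (B) exactly one $h_{\beta,R}(x)$ is non-zero for each $x\in E$.

\medskip
\noindent\textbf{Step 1: the kernels.} Let $R'\le R$, $\Delta=\beta'-\beta$ and $\Psi(y)=\int\phi(v+y)\phi(v)\,dv$. Then $A_{\beta',R'}A_{\beta,R}^*=\pi(\kappa)$, where
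\[
\kappa(t,\beta t+y)=\frac1{RR'}\int\eta\Big(\frac r{R'}\Big)\eta\Big(\frac{r-t}R\Big)\Psi(y-\Delta r)\,dr.
\]
This vanishes unless $|t|\le R$ and $|y|\le\rho:=2K+|\Delta|R'$. Bounding the integral by $C\min(R',1/|\Delta|)$ gives $|\kappa|\le C/(R\rho)$. In case (B), $\Psi$ has a compactly supported primitive, and the product of the two cutoffs is $C/R'$-Lipschitz in $r$. An integration by parts bounds the integral by $C/(R'\Delta^2)$, so $|\kappa|\le C/(R\rho^2)$.

In case (B) it follows that $R|\kappa|\le W(y):=C(1+|y|)^{-2}$. In case (A), put $\rho_k=2K+|\Delta|2^k$. Those $\rho_k$ which exceed $4K$ grow geometrically, and $\rho_k\le C2^n$ for $k\le n$. Hence
\[
\frac1n\sum_{k=1}^n\frac{1_{\{|y|\le\rho_k\}}}{\rho_k}\le W_n(y):=C\,1_{\{|y|\le4K\}}+\frac{C\,1_{\{|y|\le C2^n\}}}{n(1+|y|)}.
\]
The functions $W$ and $W_n$ do not depend on $\Delta$. They are even, non-increasing in $|y|$, and have integral at most $C$, uniformly in $n$.

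\medskip
\noindent\textbf{Step 2: removing half of $E$.} Put
\[
g^\sharp=\sum_{\beta,R}\frac1R\int_{-R}^R|h_{\beta,R}|\circ\Phi_{(t,\beta t)}\,dt,\qquad\text{so that }\norm{g^\sharp}_1=2\mu(E).
\]
For a large absolute constant $C_1$, the set $E'=E\cap\{\mathsf Mg^\sharp\le C_1\}$ has measure at least $\mu(E)/2$. Let $h'_{\beta,R}=h_{\beta,R}1_{E'}$ and $g=\sum A^*_{\beta,R}h'_{\beta,R}$. Then
\[
\norm g_2^2\le2\int_{E'}\sum_{\beta,R}\ \sum_{\beta',\,R'\le R}|h_{\beta',R'}|\,\big|A_{\beta',R'}A^*_{\beta,R}h'_{\beta,R}\big|\,d\mu .
\]
At a point $x\in E'$, sum first over $(\beta',R')$. By Step 1 the integrand is at most $C\int W(y)g^\sharp(\Phi_{(0,y)}x)\,dy$, with $W_{n(x)}$ in place of $W$ in case (A). By \eqref{radial} this is at most $C\,\mathsf Mg^\sharp(x)\le C$. Therefore
\[
\lambda\mu(E')\le\ip Fg\le C\norm F_2\,\mu(E')^{1/2},
\]
and the theorem follows.
\end{proof}

\section{Directional Birkhoff's theorem in all directions}\label{sec:birk}

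We keep the setting of Section \ref{sec:max}, in either case (A) or (B), and assume now that $\phi$ is smooth.

\subsection{Counting the resonant directions}
For a compact interval $J$ and a slope $\beta$ put
\[
DF(x,J)=\limsup_{N\to\infty}\ \sup_{\beta'\in J}B_{\beta',N}F(x),\qquad DF(x,\beta)=\lim_{\delta\to0}DF\big(x,[\beta-\delta,\beta+\delta]\big).
\]
For bounded Borel $F$, the second function is Borel in $(x,\beta)$. Let $\Sigma_J$ be the closed double cone $\{\xi\in\R^2:\xi_1+\beta\xi_2=0\text{ for some }\beta\in J\}$.

\begin{lem}\label{count}
Let $F$ be bounded with $\sP(\{0\})F=0$. For every compact interval $J_0$ and every $\varepsilon>0$,
\[
\int_X\#\{\beta\in J_0:DF(x,\beta)>\varepsilon\}\,d\mu(x)\le C\varepsilon^{-2}\norm F_2^2 .
\]
Moreover, if $\sP(\Sigma_{\{\beta\}})F=0$ for some $\beta$, then $DF(\cdot,\beta)=0$ almost everywhere.
\end{lem}

\begin{proof}
Let $G$ be bounded and $\check\kappa\in C_c^\infty(\R^2\setminus\Sigma_J)$. For $\beta\in J$ we can write $\kappa=(\partial_t+\beta\partial_y)\kappa^\beta$ with $\norm{\kappa^\beta}_1$ bounded uniformly in $\beta$. Since $\eta$ has bounded variation, $|A_{\beta,R}\pi(\kappa)G|\le C/R$ uniformly in $\beta\in J$. So $D(\pi(\kappa)G)(\cdot,J)=0$.

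Such functions $\pi(\kappa)G$ are dense in the kernel of $\sP(\Sigma_J)$. As $D$ is subadditive, Theorem \ref{maximal} gives
\begin{equation}\label{local}
\mu\big(DF(\cdot,J)>\varepsilon\big)\le C\varepsilon^{-2}\norm{\sP(\Sigma_J)F}_2^2,
\end{equation}
with one constant for all $J$ in a fixed bounded set. Shrinking $J$ to a point proves the last assertion.

Now let $\mathcal J_j$ consist of the concentric triples of the closed dyadic intervals of length $2^{-j}$ which meet $J_0$. Away from the origin, the cones $\Sigma_J$ with $J\in\mathcal J_j$ overlap at most four times. Also
\[
\#\{\beta\in J_0:DF(x,\beta)>\varepsilon\}\le\liminf_{j\to\infty}\#\{J\in\mathcal J_j:DF(x,J)>\varepsilon\}.
\]
Sum \eqref{local} over $\mathcal J_j$ and apply Fatou's lemma.
\end{proof}

\subsection{A corresponding flow on resonant lines}
Let $F$ be as in Lemma \ref{count}. A vertical translation of $x$ by $y$ changes $A_{\beta',R}F(x)$ by at most $C|y|$. A translation by $(t,\beta t)$ changes it by at most $C|t|(R^{-1}+|\beta-\beta'|)$. Hence
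\begin{equation}\label{inv}
\begin{gathered}
|DF(\Phi_{(0,y)}x,\beta)-DF(x,\beta)|\le C|y|,\\
DF(\Phi_{(t,\beta t)}x,\beta)=DF(x,\beta).
\end{gathered}
\end{equation}
Define the set of \textbf{resonant slopes}
\[
\Omega(x)=\{\beta:\ DF(\Phi_zx,\beta)>0\text{ for some }z\in\R^2\}.
\]
It satisfies $\Omega(\Phi_zx)=\Omega(x)$. By \eqref{inv} it suffices to let $z$ range over $\{0\}\times\Q$. So $\Omega$ has a Borel graph, and by Lemma \ref{count} it is countable on a conull Borel set $X_0$. It is then countable on the invariant conull Borel set $\{x:\Phi_zx\in X_0\text{ for a.e.\ }z\}$, to which we restrict.

On the graph of $\Omega$ consider the $\sigma$-finite measure $\widehat\mu$ and the flow $\widehat\Phi$ given by
\[
\int H\,d\widehat\mu=\int_X\sum_{\beta\in\Omega(x)}H(x,\beta)\,d\mu(x),\qquad\widehat\Phi_t(x,\beta)=(\Phi_{(t,\beta t)}x,\beta).
\]

\begin{prop}\label{lines}
\begin{itemize}
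\item[(1)] $\widehat\Phi$ preserves $\widehat\mu$. Each set $Z=\{(x,\beta):\beta\in J_0,\ DF(x,\beta)>\varepsilon\}$ is $\widehat\Phi$-invariant and has finite measure.
\item[(2)] Let $G$ be bounded and Borel, with $|G\circ\Phi_{(0,y)}-G|\le C|y|$ everywhere. Then for a.e.\ $x$, the averages $\frac1R\int_0^RG(\Phi_{z+(t,\beta t)}x)\,dt$ converge for all $\beta\in\Omega(x)$ and all $z\in\R^2$.
\end{itemize}
\end{prop}

\begin{proof}
(1) For fixed $z$, the map $(x,\beta)\mapsto(\Phi_zx,\beta)$ preserves $\widehat\mu$, because $\Omega$ and $\mu$ are invariant. Let $p$ be a probability density on $\R^2$, let $H\ge0$, and write $v=(t,\beta t)$. Then
\begin{align*}
\int H\circ\widehat\Phi_t\,d\widehat\mu&=\iint p(z)H(\Phi_{z+v}x,\beta)\,dz\,d\widehat\mu=\iint p(z-v)H(\Phi_zx,\beta)\,dz\,d\widehat\mu\\
&=\iint p(z-v)H(x,\beta)\,d\widehat\mu\,dz=\int H\,d\widehat\mu .
\end{align*}
The statement about $Z$ follows from \eqref{inv} and Lemma \ref{count}.

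(2) Apply Birkhoff's theorem on countably many sets $Z$ to the functions $G\circ\Phi_{(0,y)}$, $y\in\Q$. We obtain a conull set $X'$ such that, whenever $x\in X'$ and $DF(x,\beta)>0$, the averages converge for $z\in\{0\}\times\Q$. By the Lipschitz condition they then converge for all $z$. The conclusion therefore holds on $\bigcap_{y\in\Q}\Phi_{(0,y)}X'$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
If $\beta=p/q$ is rational, every non-empty strip is a finite union of progressions with difference $(q,p)$. There are countably many such progressions, and Birkhoff's theorem applies to each. So we consider only irrational $\beta$, for which $\#\Lambda_M^\beta(c_1,c_2)/M\to c_2-c_1$.

We may assume $\E_\mu(f\mid\mathcal I)=0$. Choose bounded $f_j$ with $\E_\mu(f_j\mid\mathcal I)=0$ and $\norm{f-f_j}_2\le2^{-j}$. On the suspension put
\[
F_{j,\delta}(x,w)=\delta^{-2}f_j(x)1_{[0,\delta)^2}(w),\qquad1/\delta\in\mathbb N.
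\]
Fix a countable family of smooth compactly supported functions $\phi\colon\R\to[0,1]$ with this property: for all $c_1<c_2$ and $\varepsilon>0$, some member agrees with $1_{[c_1,c_2]}$ outside the $\varepsilon$-neighbourhood of $\{c_1,c_2\}$. We work in case (A). Let $\Omega^*(x)$ be the union, over all $j,\delta,\phi$, of the sets of resonant slopes of $F_{j,\delta}$ at the point $(x,0)$. It is countable for a.e.\ $x$.

By the definition of the suspension,
\[
A_{\beta,M}F_{j,\delta}(x,0)=\frac1M\sum_{0\le m<M}\sum_{n\in\Z}\phi(n-\beta m)f_j(T^{(m,n)}x)+O_{j,\phi,\beta}(\delta).
\]
By equidistribution of $\beta m$, replacing $\phi$ by $1_{[c_1,c_2]}$ changes the right side by at most $4\varepsilon\norm{f_j}_\infty+o(1)$. Let $\delta\to0$ and then $\varepsilon\to0$. For a.e.\ $x$ we obtain the following alternative, for all $j$ and all $c_1<c_2$.
\begin{itemize}
\item If $\beta\notin\Omega^*(x)$, then \eqref{logconv} holds for $f_j$ with limit $0$.
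\item If $\beta\in\Omega^*(x)$, then $\E(f_j,\Lambda_M^\beta(c_1,c_2))(x)$ converges. Here we use Proposition \ref{lines}(2) for the functions $G=\int\phi(y)F_{j,\delta}\circ\Phi_{(0,y)}\,dy$.
\end{itemize}
In both cases \eqref{logconv} holds for $f_j$ with some limit $f_j^*$.

It remains to pass to $f$. Let $K$ be a positive integer with $|\beta|,|c_1|,|c_2|\le K$. Take $\phi=1_{[-2K-1,2K+1]}$ and $H_j(x,w)=|f-f_j|(x)$. For every $w$, the square $\{z:\lfloor w+z\rfloor=p\}$ lies in $p+(-1,1)^2$. Therefore
\begin{align*}
\varepsilon_j&:=\limsup_{N\to\infty}\frac1{\log N}\sum_{M\le N}\frac1M\E\big(|f-f_j|,\Lambda_M^\beta(c_1,c_2)\big)(x)\\
&\le\frac C{c_2-c_1}\sup_{|\beta'|\le K}\ \sup_{N\geq2}B_{\beta',N}H_j(x,w).
\end{align*}
By Theorem \ref{maximal} and the Borel--Cantelli lemma, the last supremum tends to $0$ as $j\to\infty$, for a.e.\ $(x,w)$ and every $K$. Since $|f_i^*-f_j^*|\le\varepsilon_i+\varepsilon_j$, the numbers $f_j^*$ converge, and \eqref{logconv} holds for $f$ with $f^*=\lim f_j^*$. This limit is $0$ if $\beta\notin\Omega^*(x)$. \qed

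\section{Return times in all directions}\label{sec:ret}

Until the last subsection, $(X,\mu,T)$ and $(Y,\nu,S)$ are ergodic $\R$-flows, and $\Phi_{(t,s)}=T_t\times S_s$. A real function on a flow is \textbf{regular} if it is bounded, Borel, and Lipschitz along all orbits with a common constant. For $\beta>0$ put
\[
C_R(x,y;\beta,s)=\frac1R\int_0^Rf(T_tx)\,g(S_{\beta t+s}y)\,dt.
\]

\subsection{Convergence for product actions}

\begin{lem}\label{prod}
Let $f,g$ be regular with $\int g\,d\nu=0$. For a.e.\ $(x,y)$, the limit of $C_R(x,y;\beta,s)$ exists for all $\beta>0$ and $s\in\R$. It vanishes unless $\beta\in\Omega(x,y)$, where $\Omega$ has a Borel graph and countable values.
\end{lem}

\begin{proof}
Let $\phi_j$ be the difference of a narrow and a wide smooth probability density. By the mean ergodic theorem we may arrange that $g_j=\int\phi_j(s)g\circ S_s\,ds\to g$ in $L^1$. Let $\eta_j$ be Lipschitz cutoffs tending to $1_{[0,1]}$ in $L^1$. Consider case (B) for $F=f\otimes g$ and the pair $(\eta_j,\phi_j)$. By Birkhoff's theorem for $|g-g_j|$, for a.e.\ $y$ we have
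\begin{equation}\label{approx}
\limsup_{R\to\infty}\ \sup_{\beta\in J}\big|C_R(x,y;\beta,s)-A_{\beta,R}F(x,S_sy)\big|\le\varepsilon_j
\end{equation}
for all $x$, all $s$ and all compact $J\subset(0,\infty)$, where $\varepsilon_j\to0$. Let $\Omega$ be the union over $j$ of the sets of resonant slopes. If $\beta\notin\Omega(x,y)$, the limit is $0$ by \eqref{approx}. If $\beta\in\Omega(x,y)$, it exists by Proposition \ref{lines}(2) with $G=F$.
\end{proof}

\subsection{Resonant directions come from eigenfunctions}

\begin{lem}\label{affine}
Let $f,g$ be regular, and suppose that one of them has continuous spectral measure. Then for a.e.\ $(x,y)$ we have $C_R(x,y;\beta,0)\to0$ for all $\beta>0$.
\end{lem}

\begin{proof}
After the substitution $t\mapsto t/\beta$ if necessary, we may assume that the spectral measure $\sigma_g$ of $g$ is continuous. In particular $\int g\,d\nu=0$. Suppose the lemma fails. Replacing $f$ by $-f$ if needed, we find a point $x$, a set $B\subset Y$ of positive measure, a compact $J\subset(0,\infty)$ and a Borel map $\beta\colon B\to J$ with $\lim_RC_R(x,y;\beta(y),0)>0$ on $B$.

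\medskip
\noindent\textbf{Step 1: a representation of the affine group.} Fix a free ultrafilter on $\mathbb N$. For bounded functions on $\R$, let $\ip h{h'}$ be the limit of $\frac1{\log N}\int_1^Nhh'\,dt/t$ along it. This equals the Ces\`aro limit of $hh'$ whenever the latter exists. Let $\mathcal H$ be the resulting real Hilbert space. The maps $U_{\lambda,s}h(t)=h(\lambda t+s)$, $\lambda>0$, are isometries of $\mathcal H$, and
\[
U_{\lambda,s}U_{\lambda',s'}=U_{\lambda\lambda',\,\lambda's+s'}.
\]
Put
\[
b_y(t)=g(S_ty),\qquad w(t)=\int_Bb_y(\beta(y)t)\,d\nu(y).
\]
The function $w$ is bounded and Lipschitz. By dominated convergence it has positive inner product with $t\mapsto f(T_tx)$, so $w\ne0$ in $\mathcal H$.

Apply Lemma \ref{prod} to the pair $(g,g)$ on $Y\times Y$. By dominated convergence, for a.e.\ $y$ all the products $\ip{U_{\lambda,s}b_y}w$ are Ces\`aro limits, and so they depend measurably on $(y,\lambda,s)$. In the same way,
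\[
\ip{U_{\lambda,s}w}w=\int_B\int_B\ip{U_{\lambda\beta(y),\,s\beta(y)}b_y}{U_{\beta(y'),0}b_{y'}}d\nu(y)\,d\nu(y').
\]
The integrand vanishes unless $\lambda\beta(y)/\beta(y')\in\Omega(y',y)$. Now $\Omega$ is a countable union of Borel graphs, and the distribution of a Borel function has countably many atoms. So there is a countable subgroup $\Gamma$ of $(0,\infty)$ such that $\ip{U_{\lambda,s}w}w=0$ for all $\lambda\notin\Gamma$ and all $s$.

Let $\mathcal H_0$ be the closed span of $\{U_{\gamma,s}w:\gamma\in\Gamma,\ s\in\R\}$, and let $\Pi$ be the projection onto it. The space $\mathcal H_0$ is separable and invariant under these $U_{\gamma,s}$. The spaces $U_{\lambda,0}\mathcal H_0$ belonging to distinct cosets $\lambda\Gamma$ are orthogonal. Hence the vectors $v(y,\lambda)=\Pi U_{\lambda,0}b_y$ satisfy
\begin{equation}\label{equiv}
v(S_sy,\gamma\lambda)=U_{\gamma,s/\lambda}\,v(y,\lambda)\quad(\gamma\in\Gamma),\qquad\sum_{\lambda\Gamma}\norm{v(y,\lambda)}^2\le\norm g_\infty^2 .
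\end{equation}

\medskip
\noindent\textbf{Step 2: an almost fixed vector.} The map $y\mapsto v(y,\beta(y))$ is measurable with values in $\mathcal H_0$. It is not a.e.\ zero, because $\int_B\ip{v(y,\beta(y))}wd\nu=\norm w^2$. By separability there is $y_0\in B$ such that $v_0=v(y_0,\beta(y_0))\ne0$ and
\[
B_0=\{y\in B:\norm{v(y,\beta(y))-v_0}\le\norm{v_0}/20\}
\]
has positive measure. We may choose $y_0$ so that the autocorrelation of $b_{y_0}$ is $\hat\sigma_g$. Since $\Pi$ commutes with translations, $\tau\mapsto\ip{U_{1,\tau}v_0}{v_0}$ is then a Lipschitz function and the Fourier transform of a continuous measure.

Take $y$ whose forward orbit visits $B_0$ at a set of times $s$ of positive density. By \eqref{equiv}, the slopes $\beta(S_sy)$ at these times lie in finitely many cosets of $\Gamma$. One coset occurs for a set $\mathcal S$ of times of positive upper density. Moving $y$ along its orbit, we may assume $0\in\mathcal S$. For $s\in\mathcal S$ put
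\[
\gamma_s=\beta(S_sy)/\beta(y)\in\Gamma,\qquad W_s=U_{\gamma_s,\,s/\beta(y)}.
\]
The numbers $\gamma_s$ are bounded, and \eqref{equiv} gives $\norm{W_sv_0-v_0}\le\norm{v_0}/10$.

\medskip
\noindent\textbf{Step 3: commutators.} If $\gamma_s=1$ for all $s\in\mathcal S$, put $\tau(s)=s/\beta(y)$. Otherwise fix $r\in\mathcal S$ with $\gamma_r\ne1$ and put
\[
\tau(s)=\frac{(\gamma_r-1)s+(1-\gamma_s)r}{\beta(y)},\qquad\text{so that}\quad W_sW_r=W_rW_sU_{1,\tau(s)}.
\]
In both cases $\norm{U_{1,\tau(s)}v_0-v_0}\le\frac4{10}\norm{v_0}$, and $\tau(s)=cs+O(1)$ with $c\ne0$. So the inequality $\ip{U_{1,\tau}v_0}{v_0}\ge\frac9{10}\norm{v_0}^2$ holds at some point of each of a family of unit intervals of positive upper density. The left side is Lipschitz in $\tau$, so this contradicts Wiener's lemma.
\end{proof}

\begin{lem}\label{unif}
Let $f$ be regular with continuous spectral measure $\sigma_f$. For a.e.\ $(x,\xi)\in X\times X$,
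\[
\frac1R\int_0^Rf(T_tx)f(T_{\beta t}\xi)\,dt\longrightarrow0
\]
uniformly for $\beta$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
Let $F=f\otimes f$. By \eqref{approx} and compactness, it suffices to show, for each pair $(\eta_j,\phi_j)$, that almost surely $DF((x,\xi),\beta)=0$ for all $\beta>0$. That is, we must show $\widehat\mu(Z)=0$ for the sets $Z$ of Proposition \ref{lines} with $J_0\subset(0,\infty)$. The spectral measure $\sigma_f\times\sigma_f$ of $F$ gives no mass to lines. So, by Lemma \ref{count}, the distribution of $\beta$ on $(Z,\widehat\mu)$ has no atoms.

Put $Z_c=Z\cap\{\beta\le c\}$. Let $G=f'\otimes g'$, where each of $f',g'$ is either an eigenfunction or a regular function with continuous spectral measure. We claim that the $\widehat\Phi$-averages of $G$ tend to $\int G\,d(\mu\times\mu)$ almost everywhere on $Z$. If one factor has continuous spectral measure, this is Lemma \ref{affine}. If both are eigenfunctions, it holds for all $\beta$ with at most one exception.

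Since $Z_c$ is invariant, it follows that
\[
\int G\,\rho_c\,d(\mu\times\mu)=\widehat\mu(Z_c)\int G\,d(\mu\times\mu),
\]
where $\rho_c(x,\xi)$ is the cardinality of the fibre of $Z_c$. The functions of the two kinds span a weak-$*$ dense subspace of $L^\infty(\mu)$. Indeed, split a bounded function into its conditional expectation on the Kronecker factor and the remainder, and smooth the remainder along the flow. Hence the integrable function $\rho_c$ is a.e.\ equal to the constant $\widehat\mu(Z_c)$.

Thus $c\mapsto\widehat\mu(Z_c)$ is integer valued. It is also continuous, and zero for small $c$. So $\widehat\mu(Z)=0$.
\end{proof}

\subsection{Removing the dependence on the second system}

\begin{prop}\label{layers}
Let $f$ be regular with continuous spectral measure. Then a.e.\ $x$ has the following property. For every ergodic flow $(Y,\nu,S)$, every regular $g$ and a.e.\ $y$, we have $C_R(x,y;\beta,s)\to0$ for all $\beta>0$ and $s\in\R$.
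\end{prop}

\begin{proof}
Assume $|f|,|g|\le1$. The paths $a_\xi(t)=f(T_t\xi)$ lie in a compact metrizable space of Lipschitz functions, on which $\R$ acts by shifts. Fix $x$ such that $a=a_x$ is generic for the distribution of $a_\xi$, and such that Lemma \ref{unif} holds at $(x,\xi)$ for a.e.\ $\xi$. These two conditions hold for a.e.\ $x$ and do not involve $Y$.

Since $g$ is regular, it suffices to treat $s=0$. Suppose the conclusion fails. Then there are $\varepsilon,c>0$, $K>1$, a set $E\subset Y$ of measure $2c$ and a Borel map $\beta\colon E\to[1/K,K]$ such that each $y\in E$ satisfies
\begin{equation}\label{bad}
\Big|\int_0^ra(t/\beta(y))\,g(S_ty)\,dt\Big|>\varepsilon r
\end{equation}
for arbitrarily large $r$. Put
\[
\omega_{R,R'}(\xi)=\sup\Big\{\Big|\frac1r\int_0^ra(t)a_\xi(\lambda t)\,dt\Big|:\ \frac RK\le r\le KR',\ K^{-2}\le\lambda\le K^2\Big\}.
\]
For finite $R'$ this is a continuous function of the path $a_\xi$.

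Fix an integer $L$ and $0<\delta<c/(12L)$. Choose $1<R_1<R_1'<R_2<\dots<R_L'$ successively so that:
\begin{itemize}
\item[(i)] $\int\omega_{R_1,\infty}\,d\mu<\delta^2$;
\item[(ii)] outside a subset of $E$ of measure less than $c/L$, \eqref{bad} holds for some $r\in[R_j,R_j']$;
\item[(iii)] $R_{j+1}>R_j'/\delta$, and $|\{t\in[0,N]:\omega_{R_1,R_j'}(T_tx)>\delta\}|\le\delta N$ for all $N\ge R_{j+1}/K$.
\end{itemize}
Condition (i) can be met by Lemma \ref{unif}, and (iii) by (i) and the genericity of $a$. Let $E'\subset E$ be the set where (ii) holds for all $j$. Then $\nu(E')>c$. Fix $y$ and $N>R_L'$ with $|\{s\in[0,N]:S_sy\in E'\}|>cN$.

For $j=L,L-1,\dots,1$ we select a family of disjoint intervals $[s,s+r]\subset[0,2N]$, each with the slope $\beta_s=\beta(S_sy)$ attached. Call $s\in[0,N]$ \emph{admissible at level $j$} if $S_sy\in E'$ and every interval $I'=[s',s'+r']$ of a higher level satisfies one of the following:
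\begin{itemize}
\item $[s,s+R_j']$ is disjoint from $I'$;
\item $[s,s+R_j']\subset I'$ and $\omega_{R_1,R_j'}(T_{(s-s')/\beta_{s'}}x)\le\delta$.
\end{itemize}
By (iii), each $I'$ excludes a set of $s$ of measure at most $3\delta r'$. So the admissible points have measure at least $cN-6L\delta N\ge cN/2$. To each admissible $s$ attach an interval $[s,s+r]$, with $r\in[R_j,R_j']$ satisfying \eqref{bad} at $S_sy$. By the Vitali covering lemma, we can select disjoint ones of total length at least $cN/10$.

Define $u_j(t)=\pm a((t-s)/\beta_s)$ on the selected intervals of level $j$, and $u_j=0$ elsewhere. With suitable signs,
\[
\int u_j(t)g(S_ty)\,dt\ge\varepsilon cN/10.
\]
Let $j<j'$. An interval $I$ of level $j$ either misses the support of $u_{j'}$ or lies in one interval of level $j'$. In the second case admissibility gives $|\int_Iu_ju_{j'}|\le\delta|I|$. Hence $\norm{\sum_ju_j}_2^2\le2N(L+\delta L^2)$. The Cauchy--Schwarz inequality on $[0,2N]$ now yields
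\[
(\varepsilon c)^2/400\le1/L+\delta,
\]
which is false for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
For $q<\infty$, $h\in L^q(\nu)$ and a.e.\ $y$, Birkhoff's theorem gives
\[
\limsup_{M\to\infty}\frac1M\sum_{m<M}|h(S^{\lfloor\beta m\rfloor}y)|^q\le(1+\beta)\norm h_q^q\qquad\text{for all }\beta>0.
\]
By H\"older's inequality we may therefore assume that $f$ and $g$ are bounded. Split $f$ into its conditional expectation on the Kronecker factor and the remainder. The first part is an $L^1$-limit of linear combinations of eigenfunctions, so two cases remain.

Suppose $f(T^mx)=e^{2\pi i\theta m}f(x)$. Up to a bounded error, the sum in the theorem is $f(x)\sum_{0\le n<\beta M}e^{2\pi i\theta n/\beta}H(n/\beta)g(S^ny)$, where
\[
H(u)=\sum_{k\in\Z}1_{[0,1/\beta)}(k-u)\,e^{2\pi i\theta(k-u)}
\]
is $1$-periodic and Riemann integrable. The sequence $H(n/\beta)$ can be approximated in Ces\`aro mean by trigonometric polynomials. So the Wiener--Wintner theorem gives convergence for all $\beta$ and $\theta$.

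Suppose $f$ is orthogonal to the eigenfunctions. We may take $f,g$ real. On the suspensions put $\tilde f(x,w)=f(x)\rho(w)$ and $\tilde g(y,w)=g(y)\rho'(w)$. Here $\rho$ is a Lipschitz probability density supported in $[0,\delta]$, and $\rho'\colon[0,1]\to[0,1]$ is Lipschitz, vanishes at $0$ and $1$, and equals $1$ on $[\delta,1-\delta]$. Both functions are regular. The spectral measure of $\tilde f$ is continuous, since this is so for the time-one map.

The conclusion of Proposition \ref{layers} is invariant under both flows. So it holds at the points $(x,0)$ and $(y,0)$, for a.e.\ $x$ and then a.e.\ $y$, along a sequence $\delta\to0$. Whenever $\{\beta m+s\}\in[\delta,1-\delta-\beta\delta]$, we have
\[
\int_m^{m+1}\tilde f(T_t(x,0))\,\tilde g(S_{\beta t+s}(y,0))\,dt=f(T^mx)\,g(S^{\lfloor\beta m+s\rfloor}y).
\]
Take $s=0$ if $\beta$ is irrational, and $s=1/(2k)$ if $\beta$ is rational with denominator $k$. Then $\lfloor\beta m+s\rfloor=\lfloor\beta m\rfloor$, and the density of the remaining $m$ tends to $0$ with $\delta$. Hence the averages tend to $0$ for every $\beta>0$. \qed

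\section{Some examples}\label{sec:ex}

The three examples below prove the three parts of Theorem \ref{main2}. The first is a Nikodym set whose effect persists over a long range of lengths.

\begin{exam}\label{ex1}
Fix an open interval $J$, a point $\beta_\emptyset\in J$, a depth $D\ge2$ and a large integer $N$. Choose $\ell\in[N,2N]$. For each binary word $\sigma$ of length $k<D$ choose $w_\sigma$ with $1\le w_\sigma N^{-1+(k+1)/(D+1)}\le2$, and put $\beta_{\sigma0}=\beta_\sigma$ and $\beta_{\sigma1}=\beta_\sigma+w_\sigma/\ell$. On the torus with coordinates $\tau$ and $(\vartheta_\sigma)$, let $(m,n)$ act by
\[
\tau\mapsto\tau+m/\ell,\qquad\vartheta_\sigma\mapsto\vartheta_\sigma+(n-\beta_\sigma m)/w_\sigma .
\]
Put $\vartheta_{\sigma,0}=\vartheta_\sigma$ and $\vartheta_{\sigma,1}=\vartheta_\sigma-\tau+\frac12$. Then $\vartheta_{\sigma,i}$ moves by $(n-\beta_{\sigma i}m)/w_\sigma$. Call the edge from $\sigma$ to $\sigma i$ \emph{open} if $\vartheta_{\sigma,i}\in[0,\frac12)$. Let $U$ be the set of points with an open path of length $D$ from the root.

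Condition on $\tau$, and let $t$ be its distance to $\Z$. Each edge is open with probability $\frac12$, and two sibling edges are both open with probability $t$. So the probability $p_k$ of an open path of length $k$ satisfies $p_{k+1}=p_k-tp_k^2$. Thus $1/p_{k+1}-1/p_k\in[t,2t]$, and
\[
(1+2tD)^{-1}\le p_D\le(1+tD)^{-1}.
\]
Hence $\mu(U)\ge D^{-1}\log(1+D)$, while $E_0=U\cap\{t\ge\frac14\}$ has measure at most $2/D$. Let $B_0$ be the part of $U$ where every $\vartheta_{\sigma,i}$ is at distance more than $\delta$ from $\{0,\frac12\}$. For a small $\delta=\delta(D)$ we have $\mu(B_0)\ge D^{-1}\log D$.

Let $x\in B_0$ have an open path ending at the word $\lambda$, and let $\beta$ be irrational with $|\beta-\beta_\lambda|<1/N$. Put $c=1/(2D+2)$. For an edge of this path starting at a word $\sigma$ of length $k$, we have $|\beta-\beta_{\sigma i}|\le(2D+1)N^{-(k+2)/(D+1)}$. So for $(m,n)\in\Lambda_M^\beta$ with $M\le N^{1+c}$, the coordinate $\vartheta_{\sigma,i}$ moves by at most $(2D+2)N^{-c}$. For large $N$ this is less than $\delta$, and then $T^{(m,n)}x\in U$. The strip has one point in each column, and $\tau$ rotates with period $\ell$. Therefore
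\begin{equation}\label{persist}
\E(1_{E_0},\Lambda_M^\beta)(x)\ge1/3\qquad\text{for }10N\le M\le N^{1+c}.
\end{equation}
For large $N$, all these slopes $\beta$ lie in $J$.

Now let $(J_j)_{j\geq1}$ list each open interval with rational endpoints infinitely often. At stage $j$ take $\lceil jD/\log D\rceil$ independent tori as above, with $J=J_j$. The union of their sets $B_0$ has measure at least $1-e^{-j}$. For large $D=D_j$, the union of their sets $E_0$ has measure less than $2^{-j}/10$. Then take $N=N_j\geq j$ so large that the sum of $1/M$ over the range in \eqref{persist} exceeds $\omega(\lfloor N^{1+c}\rfloor)$.

Let $X$ be the product of all these tori, and let $E$ be the union of all the sets $E_0$. Choose the parameters so that $1$, the numbers $1/\ell$ and the numbers $1/w_\sigma$ are rationally independent. Then no non-trivial character is invariant, so the rotation is ergodic.

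By the Borel--Cantelli lemma, for a.e.\ $x$ and all large $j$, the interval $J_j$ contains an open interval whose irrational points satisfy \eqref{persist} at stage $j$. A residual set of $\beta$ lies in infinitely many of these intervals. By Theorem \ref{main1}(2), for all but countably many $\beta$ the lower limit of the averages is at most $\mu(E)<1/10$. This proves Theorem \ref{main2}(1).
\end{exam}

\begin{exam}
Let $p<q<2$ and $c=1/q-1/2$. Let the variables $f\circ T^{(m,n)}$ be independent, with $\mu(f>s)=s^{-q}$ for $s\ge1$. Then $f\in L^p(\mu)$. For every open interval $J$, the sum of $\mu(f>m^{1+2c})=m^{-2}$ over the pairs with $m\geq1$ and $n/m\in J$ diverges.

By the Borel--Cantelli lemma and Baire's theorem, for a.e.\ $x$ and a residual set of irrational $\beta$ there are infinitely many $(m,n)$ with $|n-\beta m|<\frac12$ and $f(T^{(m,n)}x)>m^{1+2c}$. For each of them, $\E(f,\Lambda_M^\beta)(x)\ge m^c$ whenever $m<M\le m^{1+c}$. So the averages have no finite limit along any set of logarithmic density one. This proves Theorem \ref{main2}(2).
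\end{exam}

\begin{exam}
Let $x$ be a Poisson process on $[0,1]\times\R$ with Lebesgue intensity. Let $(m,n)$ act by $(\beta,c)\mapsto(\beta,c+\beta m-n)$. For each $r$, the area of $\{|c|\le r\}\cap\{|c+\beta m-n|\le r\}$ tends to $0$ as $(m,n)\to\infty$. So the system is mixing, and by \cite[Lemma 4.3]{LLY} it is ergodic in every irrational direction.

Let $f$ be the indicator of the event that some point of $x$ has $|c|\le1$. Then $\int f\,d\mu=1-e^{-2}$. With probability $1-e^{-1}$, some point $(\beta,c)$ of $x$ has $|c|\le\frac12$. For this $\beta$ we have $\E(f,\Lambda_M^\beta)(x)=1$ for all $M$. This proves Theorem \ref{main2}(3). In particular, ergodicity of each fixed direction does not determine the limits in all directions at a typical point.
\end{exam}

\end{document}
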